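\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{MainA}{Theorem 1}
\newtheorem*{MainB}{Theorem 2}
\newtheorem*{MainC}{Corollary}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\ini}{in}
\newcommand{\rr}{{\langle r\rangle}}

\begin{document}

\title[Chief factors and the probabilistic zeta function]{The probabilistic zeta function determines\\ the large non-Frattini chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D30, 20D06, 20E18, 20P05, 11M41.}

\begin{abstract}
We prove that there is an absolute constant $c$ such that the probabilistic zeta function of a finite group determines the number of its non-Frattini chief factors isomorphic to $S^r$, for every $r$ and every simple group $S$ of order greater than $c$. Nothing is assumed about the other composition factors. The same holds for finitely generated profinite groups involving finitely many primes, and it fails without this restriction.
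\end{abstract}

\maketitle

\section{Introduction}

To a finitely generated profinite group $G$ one attaches the formal Dirichlet series
\[P_G(s)=\sum_H\frac{\mu_G(H)}{|G:H|^s},\]
where $H$ runs over the open subgroups and $\mu_G$ is the M\"obius function of their lattice. For a finite group, the value at a positive integer $k$ is the proportion of generating $k$-tuples \cite{Hall}. The study of $P_G(s)$ as a zeta function began with Boston \cite{Bo} and Mann \cite{Mann}, and a central question is how much of $G$ can be read from it.

Detomi and Lucchini \cite{DeL03,DeL06b} showed that $P_G(s)$ is a product of finite Dirichlet series, one for each non-Frattini factor in a chief series. Frattini factors leave no trace, and extensions cannot be recovered: $\mathrm{Sym}(5)$ and $\Alt(5)\times C_2$ have the same series. So the natural problem is the following: \emph{does $P_G(s)$ determine the non-Frattini chief factors of $G$?}

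The rationality theorems in \cite{DeL06,DeL07} and those of Duong and Lucchini \cite{DuL} show, under hypotheses on the composition factors, that $P_G(s)$ decides whether there are finitely many such factors. More is known for finite groups. The series detects solvability \cite{DeL03b}. If $G$ is simple and $P_H(s)=P_G(s)$, then $H/\frat H\cong G$, by work of Damian and Lucchini \cite{DaL04,DaL07} completed by Patassini \cite{Pa11b}. Patassini also treated the abelian chief factors \cite{Pa12}, and proved irreducibility theorems for the series associated with groups of Lie type, under restrictions on the rank \cite{Pa11a}, and with alternating groups \cite{Pa13}. Duong \cite{Du} solved the problem when all the nonabelian composition factors of both groups are of the form $PSL_2(p)$, with $p$ a non-Mersenne prime. In this paper we solve it for arbitrary finite groups, apart from the powers of finitely many simple groups. Write $\pi(G)$ for the set of primes dividing the index of some open subgroup of $G$.

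\begin{MainA}
There is a constant $c$ with the following property. Let $G$ and $H$ be finite groups or, more generally, finitely generated profinite groups with $\pi(G)$ and $\pi(H)$ finite. Suppose that $P_G(s)=P_H(s)$. Then, for every finite simple group $S$ with $|S|>c$ and every $r\geq1$, chief series of $G$ and of $H$ contain the same number of non-Frattini factors isomorphic to $S^r$.
\end{MainA}

The hypothesis on the primes cannot be removed. Recall that a profinite group is positively finitely generated if, for some $k$, it is generated by $k$ random elements with positive probability.

\begin{MainB}
Let $S$ be a nonabelian finite simple group, not alternating, with $|S|>10!$. There are positively finitely generated profinite groups $G$ and $H$, with no composition factor in common, such that $P_G(s)=P_H(s)$ and $S$ is a composition factor of $H$.
\end{MainB}

For finite groups, excluding the small factors from one of the two groups is enough to obtain a complete answer.

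\begin{MainC}
Let $G$ be a finite group whose nonabelian composition factors have order greater than $c$. Every finite group $H$ with $P_H(s)=P_G(s)$ has the same non-Frattini chief factors as $G$, with the same multiplicities.
\end{MainC}

Our proofs use the classification of the finite simple groups. We do not compute $c$, and we leave the problem open for the nonabelian simple groups of order at most $c$, which include the sporadic groups.

The proof runs as follows. We show that the series attached to a chief factor $S^r$, with $S$ large and nonabelian, has exactly one irreducible factor involving more than one prime, and that this factor determines $S$ and $r$. The use of parabolic subgroups, of cycles of prime length and of irreducible binomials goes back to \cite{DLM,Pa11a,Pa13}, and many cases of Proposition \ref{irr} are in those papers and in \cite{Du}. The identification of the characteristic as a dominant prime comes from \cite{KLST,Pa11b}. Here these steps must be carried out for all almost simple groups and all $r$ at once; in rank one we do this with a face of a Newton polytope. To pass to profinite groups we show, by a non-archimedean argument, that the multiplicity of an irreducible factor can be read from an infinite product (Proposition \ref{mult}). The construction for Theorem 2 adapts one of Detomi and Lucchini \cite{DeL21}.

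\section{Factors of products of Dirichlet series}

Put $[n]=n^{1-s}$ and $x_p=[p]$ for $p$ prime. The finite Dirichlet series with complex coefficients form the polynomial ring $\mathcal R=\mathbb C[x_2,x_3,x_5,\dots]$. We call $n$ a \emph{term} of $F$ if the coefficient of $[n]$ in $F$ is nonzero. For $F\in\mathcal R$, let $\|F\|$ be the least common multiple of its terms and $\pi(F)$ the set of primes dividing $\|F\|$. Note that $\|F_1F_2\|=\|F_1\|\,\|F_2\|$. Factors of a series with constant coefficient $1$ are normalized to have constant coefficient $1$.

For a set of primes $\pi$, we obtain $F^\pi$ from $F$ by putting $x_p=0$ for $p\in\pi$, and $F^{(p)}=F^{\{p\}}$. We write $n_\pi$ for the $\pi$-part of $n$ and $v_p$ for the $p$-adic valuation. If $\lambda:\mathbb N\to\mathbb R$ is completely additive, $\ini_\lambda F$ is the part of $F$ supported on the terms where $\lambda$ is least. It is multiplicative in $F$. Finally $F_\rr(s)=F(rs-r+1)$ is the result of substituting $x_p^r$ for every $x_p$. This substitution is unramified away from the coordinate hyperplanes, which gives:

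\begin{remark}\label{etale}
The multiplicities of the irreducible factors other than the variables form the same set for $F$ and for $F_\rr$.
\end{remark}

Call $g\in\mathcal R$ \emph{degenerate} if $g=\gamma[m]h^k$ with $\gamma\in\mathbb C$, $h\in\mathcal R$ and $k\geq2$.

\begin{lemma}\label{capelli}
Let $g\in\mathcal R$ have integer coefficients and let $\tau\notin\pi(g)$ be prime. If $g$ is not degenerate, then $(1+x_\tau^ag)_\rr$ is irreducible for all $a,r\geq1$. This applies if
\begin{itemize}
\item[(a)] some $v_\ell$ takes exactly two values on the terms of $g$, or
\item[(b)] $g$ has at least two terms and the two smallest have coefficients $\pm1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Remark \ref{etale}, $g_\rr$ is not a proper power in the fraction field of $\mathcal R$. Capelli's criterion for binomials and Gauss's lemma give the first claim. In case (a), $g$ has a simple nonzero root as a polynomial in $x_\ell$. In case (b), let $m$ be the smallest term. If $g$ were degenerate, then $\pm g/[m]=h^k$ for a Laurent polynomial $h$ whose smallest term is $1$, with coefficient $1$. Such an $h$ is unique, so it has rational coefficients, and these are integers by Gauss's lemma. Then $k$ divides the second coefficient of $g$, which is false.
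\end{proof}

\begin{proposition}\label{mult}
Let $F=\prod_iF_i$ be a convergent formal product of elements of $\mathcal R$ with constant coefficient $1$, and let $\ell$ be a prime. Assume that, as $i$ runs over the indices with $\ell\in\pi(F_i)$,
\begin{itemize}
\item[(i)] the order $j_i$ of $F_i-F_i^{(\ell)}$ in $x_\ell$ takes each value finitely often;
\item[(ii)] the irreducible factors of $F_i^{(\ell)}$ have bounded multiplicities.
\end{itemize}
Let $A\in\mathcal R$ be irreducible with constant coefficient $1$, $\ell\in\pi(A)$ and $A^{(\ell)}\neq1$. Then the sum of the multiplicities of $A$ in the $F_i$ is finite and depends only on $F$.
\end{proposition}

\begin{proof}
Let $K$ be the field of rational functions in the variables other than $x_\ell$. Choose an irreducible factor $Z$ of $A^{(\ell)}$, give $K$ the $Z$-adic absolute value, and embed it in a complete algebraically closed field. Put $R_i=F_i/F_i^{(\ell)}\in K[x_\ell]$. By (i), $\Theta=\prod_iR_i$ converges in $K[[x_\ell]]$. Expanding its coefficients as Dirichlet series gives $F/F^{(\ell)}$, so $F$ determines $\Theta$.

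Regard $A$ as a polynomial in $x_\ell$. Its coefficients have absolute value at most $1$, with equality for some coefficient but not for the constant one. So it has a root $\xi$ with $0<|\xi|<1$. By (ii) the coefficients of the $R_i$ are bounded in absolute value, say by $\gamma$. Hence $|R_i-1|\leq\gamma|\xi|^{j_i}$ on the disc $|x_\ell|\leq|\xi|$. Therefore $\Theta$ converges on this disc, almost all the $R_i$ have no zero there, and the order of $\Theta$ at $\xi$ is the sum of the orders of the $R_i$. Up to a scalar, $A$ is the minimal polynomial of $\xi$ over $K$, so the order of $R_i$ at $\xi$ is the multiplicity of $A$ in $F_i$.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.2]{DeL06}.

\begin{lemma}\label{onevar}
Fix a prime $t$. Consider families of pairs of positive integers $(c_i,r_i)$ in which each value of $r_i$ occurs finitely often and is prime to $t$. Such a family is determined, up to reordering, by the power series $\prod_i(1-c_iy^{r_i})$.
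\end{lemma}

\begin{proof}
Suppose that two different families give the same product. Cancel their common pairs and let $r$ be the least remaining $r_i$. The coefficient of $y^{rt^j}$ in the logarithm shows that $\sum_{r_i=r}c_i^{t^j}$ is the same for both families. This is impossible for large $j$, since the largest of these $c_i$ occurs in only one of them.
\end{proof}

\section{Notation and preliminary results}

Let $G$ be a finitely generated profinite group, and let $S_i^{r_i}$, with $S_i$ simple, run over the non-Frattini factors of a chief series. By \cite{DeL03,DeL06b},
\begin{equation}\label{fact}
P_G(s)=\prod_iP_i(s).
\end{equation}
If $|S_i|=p$, then $P_i(s)=1-c_i/p^{r_is}$ with $c_i$ a positive integer. Otherwise $P_i$ is \emph{of type} $(S_i,r_i)$ in the following sense. For $N\unlhd L$ put $P_{L,N}(s)=\sum_{HN=L}\mu_L(H)|L:H|^{-s}$. A series of type $(S,r)$ is one of the form
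\[P(s)=P_{L,N}(s)-\gamma/|N|^s\qquad(\gamma\in\mathbb Z),\]
where $S$ is nonabelian and $N\cong S^r$ is the unique minimal normal subgroup of the finite group $L$.

Fix such a $P$. Let $X$ be the almost simple group induced on a component of $N$ by its normalizer in $L$, and put $F=P_{X,S}$. A \emph{supplement} will be a subgroup $H$ of $X$ with $HS=X$. For these, $|N_X(H):H|$ divides $\mu_X(H)$ by \cite[Theorem 4.5]{HIO}, so the coefficient of each $[n]$ in $F$ is an integer. Recall that $\mu_X(H)=0$ unless $H$ is an intersection of maximal subgroups.

The following is a form of a theorem of Jim\'enez-Seral \cite{JS}. We prove it by an argument in the style of Bhattacharjee \cite{Bh}.

\begin{lemma}\label{transfer}
The terms of $P$ divide $|S|^r$, and $|S|^r$ divides $n^2$ for every term $n$ of $P-F_\rr$. In particular:
\begin{itemize}
\item[(a)] $P^\pi=(F^\pi)_\rr$ whenever $\pi$ contains a divisor of $|S|$;
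\item[(b)] if $m$ is a term of $F$ and $|S|\nmid m^2$, then $m^r$ is a term of $P$;
\item[(c)] if a prime $\ell$ divides a term $n$ of $P$, then $v_\ell(n)\geq r/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $k$ cosets generating $L/N$, choose a random element in each, and let $K$ be the subgroup generated. For $K_0N=L$, M\"obius inversion shows that $K=K_0$ with probability $|L:K_0|^{-k}P_{K_0,K_0\cap N}(k)$.

Embed $L$ in $X\wr\mathrm{Sym}(r)$. The $rk$ coordinates of our elements are independent, and each is uniformly distributed in a coset of $S$. They label the edges of the Schreier graph on the $r$ components. Fix the labels on a spanning tree. Then the $rk-r+1$ Schreier generators of the stabilizer in $K$ of the first component induce independent uniform elements of cosets that generate $X/S$. So this stabilizer induces $X$ with probability $F(rk-r+1)$. As this holds for all large $k$,
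\[F_\rr(s)=\sum_{K_0}|L:K_0|^{-s}P_{K_0,K_0\cap N}(s),\]
summed over the $K_0$ that supplement $N$ and induce $X$. For these, the projection of $K_0\cap N$ on a component is normal in $X$. If $K_0\neq L$, it follows that $K_0\cap N$ is trivial or a product of at most $r/2$ full diagonal subgroups. Hence $|S|^r$ divides $|L:K_0|^2$.
\end{proof}

\begin{lemma}\label{term}
Let $n_0$ be a positive integer and $\mathcal M$ a set of maximal supplements. Assume that no two distinct members of $\mathcal M$ meet in a supplement of index dividing $n_0$, and that some maximal supplement outside $\mathcal M$ has index dividing $n_0$. Then the least index of such a maximal supplement is a term of $F$.
\end{lemma}

\begin{proof}
Let $H$ be a supplement of that index with $\mu_X(H)\neq0$. If $H$ is not maximal, it lies in two maximal subgroups, which belong to $\mathcal M$ by minimality. This is excluded. So $\mu_X(H)=-1$ for all such $H$.
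\end{proof}

Taking $\mathcal M=\emptyset$, we see that the index of any proper supplement is a multiple of a term $m>1$ of $F$. By the Frattini argument, $P^{(\ell)}\neq1$ for every prime $\ell$.

\medskip

From now on, a statement about \emph{large} $S$ is one that holds outside a finite set of simple groups, independent of $X$, $L$, $r$ and $\gamma$. We write $L_n(q)$ and $U_n(q)$ for $PSL_n(q)$ and $PSU_n(q)$. We call $S$ a \emph{Mersenne group} if $S=L_2(p)$ with $p$ a Mersenne prime.

Let $S$ be a large group of Lie type over $\mathbb F_q$, $q=p^f$. Let $\rho$ be the rank of the ambient algebraic group, halved for the Suzuki and Ree groups. A Sylow $\ell$-subgroup with $\ell\neq p$ normalizes a maximal torus, so
\begin{equation}\label{sylow}
|S|_\ell=O_\rho(q^\rho),\qquad\text{and }|S|_\ell\leq q^{4\rho}\text{ if $S$ is classical.}
\end{equation}
Let $B$ be a Borel subgroup of $S$, $T$ a Cartan subgroup, $u=|S:B|$, and $\sigma$ the set of primes dividing $|S|$ but not $|B|$. Let $I$ be the set of orbits of $X$ on the simple reflections of the $BN$-pair of $S$. A maximal supplement of index prime to $p$ is the normalizer of a parabolic subgroup; we simply call it \emph{parabolic}. Consequently (see \cite{Pa11a} and \cite[Section 3]{DuL})
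\begin{equation}\label{parab}
F^{(p)}=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,[\,W(p)/W_J(p)\,].
\end{equation}
Here $W_J(p)$ is the index of $B$ in the parabolic subgroup defined by $J$, and $W=W_I$, so $u=W(p)$. Each $W_J$ is a product of cyclotomic polynomials $\Phi_k$ with $k\geq2$.

Let $\zeta$ be the largest integer with $\Phi_\zeta\mid W$. Then $\Phi_\zeta$ divides $W$ exactly once and divides no other $W_J$ \cite[proof of Proposition 3.5]{DuL}. Unless $S$ is a Mersenne group, Zsigmondy's theorem provides a primitive prime divisor $\tau$ of $p^\zeta-1$. Then $\tau\in\sigma$ and, with $a=v_\tau(|S|)$, every term $n>1$ of $F^{(p)}$ has $v_\tau(n)=a$. In particular $P^{\{p,\tau\}}=1$, so $p,\tau\in\pi(P)$.

The next four lemmas collect what we need from the known lists of maximal subgroups. They are verified in the Appendix.

\begin{lemma}\label{hall}
Let $S\neq L_2(q)$ be large, and let $M<S$ have index divisible by no prime in $\sigma$. Then one of the following holds:
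\begin{itemize}
\item[(a)] $S=U_3(q)$ and $w=q^3(q+1)^2(q-1)/3$ divides $|S:M|$;
\item[(b)] $S=L_3(p)$ or $PSp_4(p)$, with $p+1\in\{2^b,3\cdot2^b\}$, and $2^b$ divides $|S:M|$.
\end{itemize}
\end{lemma}

A \emph{subspace subgroup} of a classical group is a maximal supplement whose intersection with $S$ is reducible on the natural module, or is $O_n^\pm(q)$ in $Sp_n(q)$ with $q$ even. Call a maximal supplement $M$ \emph{thin} if $|X:M|_p<q^{\rho+1/4}$.

\begin{lemma}\label{thin}
Let $M$ be a non-parabolic maximal supplement. If $\rho$ is large enough, then $M$ is a subspace subgroup or $|X:M|_p\geq|S|_p^{1/3}$. If $q$ is large in terms of $\rho$, $S$ is not $L_2(q)$, $L_3(q)$, $U_3(q)$ or $Sp_4(2^f)$, and $M$ is thin, then one of the following holds:
\begin{itemize}
\item[(i)] $S$ is unitary or orthogonal and $M$ is the stabilizer of a nonsingular point;
\item[(ii)] $S=Sp_n(2^f)$ and $M$ has type $O^\pm_n(q)$;
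\item[(iii)] $S=L_n(q)$ and $M$ has type $GL_1(q)\times GL_{n-1}(q)$;
\item[(iv)] $S=\Omega_7(q)$ or $Sp_6(2^f)$ and $M$ has type $G_2(q)$;
\item[(v)] $S=L_4(q)$ or $PSp_4(q)$ and $M$ has type $GL_4(q^{1/2})$, $GU_4(q^{1/2})$ or $Sp_4(q^{1/2})$.
\end{itemize}
In \textup{(i)} we also regard $PSp_4(q)$, $L_4(q)$ and $U_4(q)$ as orthogonal groups, and for $P\Omega_8^+(q)$ we allow all three $8$-dimensional modules.
\end{lemma}

Let $\varpi$ be the set of primes dividing $q-1$, with $2$ omitted if $q\equiv3\pmod 4$. Then $|S|_\varpi\geq(q-1)/2$.

\begin{lemma}\label{rankone}
Let $S$ be large and not a Mersenne group, with $|I|=1$. Then $u_\varpi\leq6$. If two distinct parabolic maximal supplements meet in a supplement, their intersection with $S$ is conjugate to $T$.

Let $H<X$ be a non-parabolic supplement with $\mu_X(H)\neq0$ and $|X:H|_\varpi\leq u_\varpi$. Then $v_\tau(|X:H|)=a$ and $|X:H|_p\geq|S|_p^{1/2}$. Equality holds only if $H$ is a maximal subfield subgroup over $\mathbb F_{q^{1/2}}$. These subgroups form at most one conjugacy class, unless $S=L_2(q)$ with $q$ odd, when their index is $q^{1/2}u/2$.
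\end{lemma}

\begin{lemma}\label{L2}
Let $S=L_2(q)$ be large. The coefficients of $[q+1]$, $[q(q+1)/2]$, $[q(q+1)]$ and $[q(q-1)/2]$ in $F$ are $-1,-1,1,-1$. If $S$ is a Mersenne group, the first three account for all of $F^\varpi-1$.
\end{lemma}

\section{The series of a large chief factor}

\begin{proposition}\label{irr}
Let $P$ be of type $(S,r)$ with $S$ large. Then $P=AC$, where $A$ is irreducible and $C=1$, except that for a Mersenne group $C$ may be a divisor of $1-x_2^r$. There is a prime $\ell\in\pi(A)$ with $A^{(\ell)}\neq1$; for groups of Lie type $\ell=p$ will do.
\end{proposition}

\begin{proof}
When $C=1$ the last assertion has already been observed.

\emph{Step 1: alternating groups.} Let $S=\Alt(n)$ and let $\ell_1<\dots<\ell_h$ be the primes in $(n/2,n-3]$. If $\ell$ is one of them, a supplement of index prime to $\ell$ contains an $\ell$-cycle. By Jordan's theorem its maximal overgroups are intransitive. Their intersections are Young subgroups, so the M\"obius function of the partition lattice gives
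\begin{equation}\label{young}
F^{(\ell)}=\sum(-1)^j\left[\frac{n!}{k_0!\,k_1!\cdots k_j!}\right],
\end{equation}
summed over the compositions $n=k_0+\dots+k_j$ with $k_0\geq\ell$.

For $i\geq3$ we get $F^{(\ell_1)}=U_0+x_{\ell_i}(U_1+x_{\ell_2}U_2)$, where $U_0,U_1,U_2$ are nonzero and free of $x_{\ell_2}$ and $x_{\ell_i}$. By Eisenstein's criterion, $P^{(\ell_1)}$ is irreducible in these two variables over the field generated by the others. It has degree $r$ in each, as does $P$. So a single irreducible factor $A$ of $P$ involves $x_{\ell_2},\dots,x_{\ell_h}$, and $C=P/A$ involves none of them. Thus $C$ divides $P^{(\ell_i)}$ for all $i\geq2$. In particular every prime in $\pi(C)$ divides $n!/\ell_h!$, where $\ell_h\sim n$.

Every large odd integer $K$ is a sum of three primes, each of size $(1/3+o(1))K$ \cite{MMS}. Taking $j=3$ for even $n$ and $j=4$ for odd $n$, we can therefore write
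\[n=\ell+t_1+\dots+t_j\]
with all summands prime, $t_1\geq\dots\geq t_j$ and $t_i\sim2n/19$. Let $\ell'$ be the prime following $\ell$, and choose a prime $t_0\sim3n/19$. For $0\leq i\leq j$, the ratios $n/t_i$ and $\ell/t_i$ stay away from the integers. So none of $\ell',t_0,\dots,t_j$ lies in $\pi(C)$.

Suppose that a summand of \eqref{young}, with $k_1\geq k_2\geq\cdots$, has the same valuations at these primes as $n!/(\ell!\,t_1!\cdots t_j!)$. The valuation at $\ell'$ gives $k_0<\ell'$, so $k_0!$ and $\ell!$ have the same valuation at each $t_i$. The valuation at $t_0$ then gives $k_1<t_0<2t_j$. The remaining valuations give $k_i\geq t_i$ for $1\leq i\leq j$. Hence $(k_0,k_1,\dots)=(\ell,t_1,\dots,t_j)$. It follows that one of the coefficients of $P^{(\ell)}$, as a polynomial in $x_{\ell'},x_{t_0},\dots,x_{t_j}$, is a nonzero monomial. Since $C$ divides it, $C=1$.

\emph{Step 2: Mersenne groups.} Let $p+1=2^b$ and $y=x_2^r$. By Lemma \ref{L2},
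\[P^\varpi=(1-y)(1+y+\dots+y^{b-1}-x_p^ry^{b-1}).\]
The second factor is irreducible by Eisenstein's criterion, and $P$ has degree $r$ in $x_p$. So just one irreducible factor $A$ of $P$ involves $x_p$. The cofactor $C$ divides $P^{(p)}=1-y^b$, so it is a polynomial in $x_2$. It then divides $P^\varpi$, hence $1-y$. In particular $A^{(p)}\neq1$.

In the remaining steps $S$ is of Lie type and not a Mersenne group. We first find $\lambda$ such that $\ini_\lambda P=(1+x_\tau^ag)_\rr$ with $g$ not degenerate.

\emph{Step 3: the case $|I|\geq2$.} Take $\lambda=v_p$, so that $1+x_\tau^ag=F^{(p)}$. If $|I|=2$, then $g$ has either two terms, or three terms with coefficients $\pm1$. So Lemma \ref{capelli} applies.

Let $|I|\geq3$, and let $k$ be the largest integer such that $\Phi_k\mid W_J$ for some $J\neq I$. We claim that $\Phi_k^2$ divides no such $W_J$. The last cyclotomic factor of a connected diagram occurs once, and its index increases strictly when the diagram is enlarged. Suppose that two components of $J$ contribute $\Phi_k$. If we adjoin an adjacent orbit of nodes to the $X$-orbit of one of them, we must obtain all of $I$. So $J$ omits just one orbit and its components are conjugate. This occurs only in type $A_n$, $n\geq5$, when the middle orbit is omitted. But then the stable subdiagram $A_{n-2}$ gives a larger $k$, and the claim follows.

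Now $k\geq3$, and $k>6$ if $p=2$, since $S$ is large. Let $\ell$ be a primitive prime divisor of $p^k-1$. By the claim, $v_\ell$ takes at most two values on the terms of $g$. One is attained at $u/\tau^a$. For the other, choose $J\neq I$ with $\Phi_k\mid W_J$ and $W_J(p)$ as large as possible. All such $J$ are maximal subsets, so they contribute to \eqref{parab} with the same sign. Lemma \ref{capelli}(a) applies.

\emph{Step 4: the case $|I|=1$.} Apply Lemma \ref{term} with $n_0=|X:N_X(T)|$ and with $\mathcal M$ the parabolic maximal supplements, as Lemma \ref{rankone} allows. Since $n_0$ divides $u|S|_p$, we obtain a term $m$ of $F$ with $m_\varpi\leq u_\varpi$, $p\mid m$ and $v_\tau(m)=a$. Put
\[\lambda(n)=\log n_\varpi-\frac{v_\tau(n)}a\log u_\varpi+\theta v_p(n),\]
where $\theta$ is the least real number for which $\lambda\geq0$ on the terms of $F$ divisible by $p$. The term $m$ shows that $\theta\geq0$. The terms prime to $p$ are $1$ and $u$, and $\lambda$ vanishes on them. On the terms of $P-F_\rr$ we have $\lambda\geq\frac r2\log|S|_\varpi-r\log6>0$. So $\ini_\lambda P=(\ini_\lambda F)_\rr$.

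A term $n$ of $F$ with $\lambda(n)=0$ has $n_\varpi\leq u_\varpi$. By Lemma \ref{rankone},
\[\ini_\lambda F=1+x_\tau^ag=1-[u](1+g_1),\]
where $g_1$ is a nonzero Laurent polynomial free of $x_\tau$, whose exponents in $x_p$ lie between $e/2$ and $e=v_p(|S|)$. If $g$ is degenerate, then $1+g_1=(1+h)^k$, where $k\geq2$ and $h$ has order at least $e/2$ and degree at most $e/k$ in $x_p$. So $k=2$ and $2h$ is the contribution of the subfield subgroups. By Gauss's lemma $h$ has integer coefficients, so these form more than one class. Thus $S=L_2(q)$ with $q$ an odd square, and $h$ is a multiple of $[q^{1/2}]/[2]$. But then $h^2$ makes $q(q+1)/4$ a term of $F$, and this is not an integer.

\emph{Step 5: the cofactor.} By Steps 3 and 4 and Lemma \ref{capelli}, some irreducible factor $A$ of $P$ has degree $ar$ in $x_\tau$. So $C=P/A$ is free of $x_\tau$, and $C^{(p)}$ divides $P^{\{p,\tau\}}=1$. Hence $A^{(p)}=P^{(p)}$ has the term $u^r$. Since $\|P\|$ divides $|S|^r$, no prime of $\sigma$ lies in $\pi(C)$, and $C$ divides $P^\sigma$. So $C=1$ except possibly for $L_2(q)$ and the groups in Lemma \ref{hall}.

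Let $S=L_2(q)$. Lemma \ref{rankone} gives $P^{\varpi\cup\{\tau\}}=1$, so $C^\varpi=1$ and $A^\varpi=P^\varpi$. By Lemma \ref{L2}, this has a term divisible by $q^r$. So $p\notin\pi(C)$ and $C=C^{(p)}=1$.

Let $S=U_3(q)$. Then $C^{(\ell)}=1$ for every prime $\ell\mid w$. The maximal supplements of type $GU_1(q)\wr\mathrm{Sym}(3)$ have index $m=q^3(q-1)(q^2-q+1)/6$. Any other maximal supplement of index dividing $m$ is the stabilizer of a nonsingular point, and two of these have at most $(q+1)^2$ common elements in $S$. By Lemma \ref{term}, $m$ is a term of $F$. Choose a prime $\ell$ with $(q+1)_\ell\geq4$, and a prime $\ell'\geq5$ dividing $q(q-1)$. Both divide $w$, while $\ell\nmid m$ and $m_{\ell'}=|S|_{\ell'}$. So $m^r$ is a term of $P^{(\ell)}=A^{(\ell)}$, whence $\ell'\notin\pi(C)$ and $C=C^{(\ell')}=1$.

In case (b) of Lemma \ref{hall}, put $\nu=v_2-4v_p$. As $|B|_2\leq4$, Lemma \ref{transfer}(c) and \eqref{parab} show that the maximum of $\nu$ on the terms of $P$ is $\nu(u^r)$. Since $u^r$ is a term of $A$, we get $\nu\leq0$ on the terms of $C$. On the other hand $\nu(n)\geq r(b-16)>0$ for each term $n>1$ of $P^\sigma$, so $\ini_\nu C=1$. Hence $C=1$.
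\end{proof}

We call $A$ the \emph{main factor} of $P$. It involves at least two primes.

\begin{proposition}\label{char}
Let $S$ be a large group of Lie type. Among the primes $\ell$ such that no power $\ell^k>1$ is a term of $A$, the characteristic $p$ is the unique one for which $\|A\|_\ell$ is largest.
\end{proposition}

\begin{proof}
By \cite{Gur}, $S$ has no proper subgroup of $p$-power index, so $p$ is among these primes. Suppose that $S=L_2(q)$. We have seen that $\|A\|_p=q^r$. For $\ell\neq p$ we have $|S|_\ell<q$ unless $q+1$ is a power of $\ell$. In that case $A^{(p)}$ is a nonconstant polynomial in $x_\ell$, so $\ell$ is excluded.

For the other groups $A=P$. By Lemma \ref{transfer}(b), it suffices to find a term $m$ of $F$ with $|S|\nmid m^2$ whose $p$-part exceeds one of the bounds in \eqref{sylow}.

\emph{Large rank.} Let $V$ be the natural module, of dimension $n$ over $\mathbb F_{q^\delta}$, where $\delta=2$ for unitary groups and $\delta=1$ otherwise. If $S$ is linear or symplectic, a Sylow $\tau$-subgroup is irreducible, so it lies in at most one subspace subgroup. It also lies in a maximal field extension subgroup. Lemma \ref{term}, with $n_0=|S|/\tau^a$ and $\mathcal M$ the subspace subgroups, and Lemma \ref{thin} give a term $m$ prime to $\tau$ with $m_p\geq|S|_p^{1/3}>q^{4\rho}$.

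If $S$ is unitary or orthogonal, choose $k\in\{5,6\}$ with $n-k$ odd or even, respectively. Consider the nondegenerate $k$-spaces, with perpendicular space of minus type in the orthogonal case. Their stabilizers are maximal supplements of index $m=q^{\delta k(n-k)+O(1)}$, with $m_p>q^{4\rho}$ and $m^2<|S|$.

Let $H$ be any supplement of index $m$ with $\mu_X(H)\neq0$. By Lemma \ref{thin}, $H\cap S$ is the intersection of the stabilizers in $S$ of some subspaces of dimension at most $n/2$. Let $U$ be their sum. Now $H\cap S$ has an element $z$ whose order is a primitive prime divisor of $q^{\delta(n-k)}-1$. This acts irreducibly on $[V,z]$, and $C_V(z)$ is a $k$-space of the kind considered. Hence $U\leq C_V(z)$. Since $H$ contains the pointwise stabilizer of $U$ in $S$, we have $m\leq q^{\delta n\dim U}$, which forces $U=C_V(z)$. Comparing orders, $H\cap S$ is the stabilizer of $U$ in $S$, so $H$ is maximal. Therefore $m$ is a term of $F$.

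\emph{Bounded rank.} Now $q$ is large, and any term $m$ with $m_p\geq q^{\rho+1/4}$ and $|S|\nmid m^2$ will do.

For $L_3(q)$ and $U_3(q)$ take the index of the normalizer of a Singer torus. No other maximal supplement has index dividing it, it is prime to $\tau$, and its $p$-part is at least $q^3/3$.

For $Sp_4(2^f)$ take $m=q^4(q^2-1)^2/4$. The supplements of this index are the normalizers of the tori of order $q^2+1$. They are maximal if $|I|=1$. Otherwise each has exactly two intermediate overgroups, both maximal and meeting $S$ in $L_2(q^2).2$. In either case the M\"obius function is nonzero.

In the remaining cases let $\mathcal M$ be the set of thin maximal supplements, which includes the parabolic ones. Suppose that $S$ is exceptional, or $L_n(q)$ with $n\geq5$, or $PSp_n(q)$ with $n\geq6$ and $q$ odd, or $P\Omega_8^+(q)$ with $|I|=2$. By Lemma \ref{thin}, $\tau$ divides the index of every member of $\mathcal M$. So Lemma \ref{term} applies with $n_0=|S|/\tau^a$.

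This leaves the following groups, including $L_4(q)$ and $U_4(q)$ as orthogonal groups. Let $n_0$ be the index of the stabilizer of a nondegenerate $2$-space, of minus type in the orthogonal case.
\[\begin{array}{l|l}
S&n_0\\ \hline
\Omega_{2k+1}(q),\ k\geq2,\ q\text{ odd}&q^{2k-1}(q^{2k}-1)/(2(q+1))\\
P\Omega_{2k}^\epsilon(q),\ k\geq3&q^{2k-2}(q^k-\epsilon)(q^{k-1}-\epsilon)/(2(q+1))\\
Sp_{2k}(q),\ k\geq3,\ q\text{ even}&q^{2k-2}(q^{2k}-1)/(q^2-1)\\
U_n(q),\ n\geq5&q^{2n-4}(q^n-(-1)^n)(q^{n-1}+(-1)^n)/((q+1)(q^2-1))
\end{array}\]
This stabilizer is a maximal supplement and is not thin. Also $(n_0)_{p'}^2<|S|_{p'}$, so $|S|\nmid n_0^2$. No parabolic index divides $n_0$: for $L_4(q)$ because $\tau\nmid n_0$, and otherwise because every such index exceeds $(n_0)_{p'}$. The indices in cases (iii)--(v) of Lemma \ref{thin} do not divide $n_0$ either, nor does the index of a subgroup of type $GU_3(q)$ in $U_4(q)$.

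It remains to check the hypothesis of Lemma \ref{term} for two subgroups as in (i) or (ii). A subgroup of $Sp_{2k}(q)$ fixing two quadratic forms lies in a parabolic subgroup. So does a subgroup fixing two nonsingular points with degenerate span. If the span is nondegenerate, its stabilizer has index $\gg n_0$ and has orbits of length $\gg q$ on the nonsingular points of the span. So the intersection has index $\gg qn_0$. Finally, stabilizers of nonsingular points in two different modules for $P\Omega_8^+(q)$ meet in $G_2(q)$, of index $\gg q^2n_0$. Thus Lemma \ref{term} gives the required term.
\end{proof}

\begin{proposition}\label{recog}
Let $P_1$ and $P_2$ be of types $(S_1,r_1)$ and $(S_2,r_2)$, with $S_1$ and $S_2$ large. If they have the same main factor $A$, then $S_1\cong S_2$, $r_1=r_2$ and $P_1=P_2$.
\end{proposition}

\begin{proof}
Suppose first that $S_1=\Alt(n)$. The least term greater than $1$ of $A=P_1$ is $n^{r_1}$. By \eqref{young}, $(n!/\ell_1!)^{r_1}$ divides $\|A\|$, and the largest prime in $\pi(A)$ has exponent $r_1$ in $\|A\|$. This settles the case where $S_2$ is alternating.

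Let $S_2$ be of Lie type. Then $p\leq n$. If $S_2$ is a Mersenne group, then $|\pi(A)|=O(\log n)$, whereas $|\pi(A)|\gg n/\log n$. Otherwise $A=P_2$. Every proper subgroup of $S_2$ has index at least $|S_2|^{\varepsilon/\rho}$, for an absolute constant $0<\varepsilon\leq1/2$. Hence
\[n^{nr_1/3}\leq\|A\|\leq|S_2|^{r_2}\leq n^{r_1\rho/\varepsilon},\]
and $\rho\gg n$. The primes dividing $u$ are at most $n$, so there are $o(\rho)$ of them. By \eqref{sylow}, $u=q^{o(\rho^2)}$, which is false.

So both groups are of Lie type, and by Proposition \ref{char} they have the same characteristic $p$. The series $A^{(p)}$ is a polynomial in $x_2$ exactly for the Mersenne groups. In that case $S_i=L_2(p)$, $r_i$ is the degree of $A$ in $x_p$, and $P_i=A\,(1-[p+1]^{r_i})/A^{(p)}$. So we may assume that $P_1=P_2=A$.

Let $W_1$ and $W_2$ be the polynomials $W$ of the two groups. The largest term of $A^{(p)}$ is $W_1(p)^{r_1}=W_2(p)^{r_2}$. The largest order of $p$ modulo a prime divisor of this number is $\zeta$, so $\zeta$ is the same for both groups. The $\tau$-adic valuation then gives $r_1=r_2$.

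Next we show that $W_1=W_2$. Compare the multiplicities of the $\Phi_k$ in decreasing order of $k$, using primitive prime divisors. This gives $W_1=W_2(\Phi_2/\Phi_6)^b$, with $b=0$ unless $p=2$. Suppose that $b>0$. The coefficient of $t$ in $W_1(t)$ is then at least $2$, so $S_1$ is $L_n(2)$, $Sp_n(2)$ or $\Omega_n^\pm(2)$ with $n$ large. Hence $\Phi_{\zeta-2}$ divides $W_1$ and $W_2$. This forces $f\leq2$ for $S_2$, and then $S_2$ is in one of the same families or is $L_n(4)$. For all these groups the exponent of $t^6-1$ is $1$ when $W(t)$ is written as $\prod_j(t^j-1)^{c_j}$. For $\Phi_2/\Phi_6$ it is $-1$, a contradiction. By symmetry $b=0$.

If the $BN$-pair has rank at least $2$, that is, if $W(1)>2$, then $f$ is the greatest common divisor of the exponents occurring in $W$. The order formulae \cite[9.4, 14.3]{Carter} then show that $W$ determines $S$, except for the pair $\Omega_{2k+1}(q)$, $PSp_{2k}(q)$ with $q$ odd and $k\geq3$. For the orthogonal group, $F$ has a term $m>1$ dividing $q^k(q^k-1)/2$, the index of a subgroup of type $O_{2k}^-(q)$. This term is prime to $\tau$, so by Lemma \ref{transfer}(a) it would also occur for the symplectic group. But by Lemma \ref{thin} the latter has no maximal supplement whose index is prime to $\tau$ and has $p$-part at most $q^k$.

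In rank one, $W(p)=Q+1$ with $Q=|S|_p$. The candidates are $L_2(Q)$, $U_3(Q^{1/3})$, ${}^2G_2(Q^{1/3})$ if $p=3$, and ${}^2B_2(Q^{1/2})$ if $p=2$. For $L_2(Q)$ the series $F^{(\tau)}$ has the term $Q(Q-1)/2$, which divides none of the other three orders. For the unitary group it has the term $w$, the index of the normalizer of a Singer torus, which divides neither of the last two orders. So $S_1\cong S_2$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem 1]
Let $\mathcal E$ be a finite set of nonabelian simple groups outside which Propositions \ref{irr} and \ref{recog} hold. The main factor for $\Alt(n)$ involves a prime greater than $n/2$. For a group of Lie type it involves $p$ and, except for Mersenne groups, a prime $\tau>\zeta$. So we can choose $c$ such that every nonabelian $S$ with $|S|>c$ lies outside $\mathcal E$, and its main factors involve a prime dividing the order of no member of $\mathcal E$.

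The group $G\times H$ is finitely generated and involves finitely many primes. So it has finitely many isomorphism types of composition factors. By \cite[Proposition 4.3]{DuL}, it has finitely many non-Frattini chief factors of each composition length, and some prime $t$ divides none of these lengths. Hence the factorizations \eqref{fact} of $G$ and $H$ satisfy the hypotheses of Proposition \ref{mult} for every $\ell$. Indeed (i) follows from Lemma \ref{transfer}(c), and (ii) from Lemma \ref{transfer}(a) and Remark \ref{etale}; for abelian factors both are clear.

Let $P$ be of type $(S,r)$ with $|S|>c$, and let $A$ be its main factor. Suppose that $A$ divides a series $P_i$ in one of the two factorizations. Then $S_i$ is nonabelian and not in $\mathcal E$. By Proposition \ref{irr}, $A$ is the main factor of $P_i$ and has multiplicity one. By Proposition \ref{recog}, $S_i\cong S$, $r_i=r$ and $P_i=P$. So the total multiplicity of $A$ is the number of chief factors isomorphic to $S^r$ whose series is $P$. By Proposition \ref{mult} this number is the same for $G$ and $H$. Summing over $P$ proves the theorem for nonabelian $S$.

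We may now cancel the series of all these factors from $P_G(s)=P_H(s)$. Given a prime $p>c$, put $x_\ell=0$ for all $\ell\neq p$. The remaining nonabelian factors have order prime to $p$, so their series become $1$. Lemma \ref{onevar}, with $y=p^{-s}$, completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
After the same cancellation, what remains of $P_G(s)$ is a product of polynomials in one variable each. Suppose that a series $P$ of type $(S,r)$ remains for $H$. By unique factorization $P$ is also such a product. So for each $\ell\in\pi(P)$ the group $S$ has a proper subgroup of $\ell$-power index. There are at least two such primes, since $P^{(\ell)}\neq1$. By \cite{Gur}, $S=L_3(2)$. But then $3\in\pi(P)$ by \eqref{parab}, and $S$ has no subgroup of index $3$. So only abelian factors remain, and Lemma \ref{onevar} applies to each prime.
\end{proof}

\begin{proof}[Proof of Theorem 2]
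For $k\geq11$ put $P_{k,i}=P_{\Alt(k)}-2i[k!/2]$. By \cite{Hall,Bo}, the series of $\Alt(k)^e$ is $P_{k,0}\cdots P_{k,e-1}$, and series are multiplicative over direct products of powers of distinct simple groups. Each $P_{k,i}$ has integer coefficients and begins with $1-[k]$. Its other terms are at least $k(k-1)/2\geq k^{3/2}$. Also $P_S-1$ has no term less than $11$.

We construct
\[G=\prod_{k\geq11}\Alt(k)^{e_k},\qquad H=S\times\prod_{k\geq11}\Alt(k)^{f_k}.\]
Suppose that $e_k$ and $f_k$ have been chosen for $k<n$, so that the quotient of the series of the two partial products is $1+\delta_n[n]+\cdots$. Then $\delta_n$ is an integer. Put $e_n=\max(\delta_n,0)$ and $f_n=\max(-\delta_n,0)$, which removes the term $n$. In the limit $P_G(s)=P_H(s)$, and $e_kf_k=0$ for all $k$.

It remains to bound $\delta_n$. By \cite{CL} there is a constant $d$ such that the coefficient of $[m]$ in $P_S$ and in every $P_{\Alt(k)}$ has absolute value at most $m^d$. Put $D=6(d+4)$ and assume that $|\delta_k|\leq k^D$ for $k<n$. Since $k^6\leq k!/2$, the coefficient of $[m]$ in each factor used so far is at most $m^{d+1+D/6}$ in absolute value. The integer $n$ has at most $n^2$ ordered factorizations. So the coefficient of $[n]$ in the logarithm of such a factor is at most $n^{d+3+D/6}$ in absolute value. For $P_{k,i}$ with $k<n$ it vanishes unless $k\leq n^{2/3}$. Therefore
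\[|\delta_n|\leq n^{d+3+D/6}\Big(1+\sum_{k\leq n^{2/3}}k^D\Big)\leq n^{d+4+5D/6}=n^D.\]
These bounds show that $\sum_k\sum_{i<|\delta_k|}|P_{k,i}(s)-1|<1$ for every large integer $s$. So the probabilities that $s$ elements generate the partial products have a positive limit, and $G$ and $H$ are positively finitely generated.
\end{proof}

\section*{Appendix: maximal subgroups}

For classical groups of dimension $n\leq12$ we use the complete tables in \cite[Chapter 8]{BHR}. They cover all almost simple extensions, and also the groups ${}^2B_2$, $G_2$, ${}^2G_2$ and ${}^3D_4$. For $n\geq13$, a maximal supplement is geometric or almost simple \cite{Asch}, and the geometric ones are described in \cite[Chapter 4]{KL}. A non-geometric one has order less than $q^{3\delta n}$, or is alternating or symmetric of degree at most $n+2$ \cite{Lie}. For large $n$ its order is thus $q^{o(n^2)}$. For bounded $n\geq13$ and large $q$, its socle has bounded order or is of Lie type in characteristic $p$, so the $p$-part and the $p'$-part of its order are both at most $q^{2\delta n+1}$. These bounds exclude the non-geometric subgroups from Lemmas \ref{hall} and \ref{thin} when $n\geq13$.

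For the other exceptional groups we use \cite{Malle} and \cite[Theorem 8]{LS}, with the addition in \cite{CST}. A maximal supplement meets $S$ in a subgroup of bounded order, a parabolic subgroup, a subfield or twisted subgroup of the same type, or one of a known list of reductive subgroups.

\begin{proof}[Proof of Lemma \ref{hall}]
We may take $M$ maximal in $S$. It is not parabolic, since $\tau\in\sigma$. For $e\geq3$ let $\Phi_e^*$ be the part of $q^e-1$ made of primitive prime divisors, so that $\Phi^*_e\geq\Phi_e(q)/e$.

In the exceptional groups, no proper subgroup has order divisible by the following divisor of $|S|_\sigma$.
\[\begin{array}{ccccc}
{}^2B_2&{}^2G_2&{}^2F_4&G_2&{}^3D_4\\
\Phi_4^*&\Phi_6^*&\Phi_{12}^*&\Phi_3^*\Phi_6^*&\Phi_6^*\Phi_{12}^*\\[4pt]
F_4&E_6&{}^2E_6&E_7&E_8\\
\Phi_8^*\Phi_{12}^*&\Phi_9^*\Phi_{12}^*&\Phi_{12}^*\Phi_{18}^*&\Phi_{14}^*\Phi_{18}^*&\Phi_{24}^*\Phi_{30}^*
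\end{array}\]
In $U_3(q)$ and $L_3(q)$, the subgroup $M$ must be the normalizer of a Singer torus. In $PSp_4(q)$ it must be $L_2(q^2).2$. For $L_3(q)$ and $PSp_4(q)$ the odd primes dividing $q+1$ also lie in $\sigma$, so the odd part of $q+1$ divides $3$. Then $q=p$ by Zsigmondy's theorem. This gives (a) and (b).

For the other classical groups, let $e>e'$ be the two largest indices of cyclotomic factors of the order formula. Then $e'\geq3$, and $\Phi_e^*$ divides $|M|$. Monomial subgroups and normalizers of symplectic-type groups have too small a $\sigma$-part. The other possibilities are as follows.
\begin{itemize}
\item The stabilizer of a point in $U_n(q)$, with $n$ even. Its index is divisible by $\Phi_n^*$.
\item The stabilizer of a subspace of dimension $1$ or $2$ in $\Omega_{2k+1}(q)$ or $P\Omega_{2k}^+(q)$, or $O^-_{2k}(q)$ in $Sp_{2k}(q)$. Its index is divisible by $\Phi_k^*$.
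\item A field extension subgroup, or a classical subgroup of $L_n(q)$. Its index is divisible by a prime dividing $\Phi_{e'}^*$.
\item $G_2(q)$ in dimension $6$ or $7$, or an irreducible $\Omega_7(q)$ or $U_3(q)$ in $P\Omega_8^+(q)$. Its index is divisible by $\Phi_4^*$.
\end{itemize}
In each case a prime in $\sigma$ divides the index.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
A geometric subgroup that is not a subspace subgroup has $|M\cap S|_p\leq q^{O(n)}|S|_p^{1/2}$. This proves the first assertion. For the exceptional groups, $|X:M|_p$ is at least a constant times $q^k$, with $k$ as below, so none of these $M$ is thin.
\[\begin{array}{c|ccccccccc}
&{}^2B_2&{}^2G_2&{}^2F_4&G_2&{}^3D_4&F_4&E_6,{}^2E_6&E_7&E_8\\ \hline
\rho&1&1&2&2&4&4&6&7&8\\
k&4/3&2&8&3&6&8&12&27&56
\end{array}\]
For classical groups, subspace subgroups other than those in (i)--(iii) have $k\geq\rho+1$. A subgroup defined over a proper subfield of $\mathbb F_q$ has $k\geq N/2$, where $|S|_p=q^N$. Here $N/2\geq\rho+1$ except in types $A_3$ and $B_2$, where only the subgroups in (v) are thin. Among the remaining subgroups, the tables give $k\leq\rho$ only for (iv) and for the following: $Sp_4(q)$ in $L_4(q)$ and $U_4(q)$; $Sp_2(q)\wr2$ and $Sp_2(q^2)$ in $PSp_4(q)$; and the irreducible $\Omega_7(q)$ in $P\Omega_8^+(q)$. With our conventions these are all in (i). In every other case $k\geq\rho+1$.
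\end{proof}

\begin{proof}[Proof of Lemma \ref{rankone}]
Either $S$ has rank one, or $S$ is $L_3(q)$, $Sp_4(2^f)$ or $G_2(3^f)$ and $X$ interchanges the two simple reflections. The bound on $u_\varpi$ is immediate. If a supplement normalizes two Borel subgroups, their relative position is fixed by $X$. So they are opposite and meet in a conjugate of $T$. This also deals with the case where all the maximal overgroups of $H$ are parabolic.

Otherwise $H$ lies in a non-parabolic maximal supplement $M$ with $|X:M|_\varpi\leq6$. The possibilities are the normalizer of $T$; $GL_2(q)$ in $L_3(q)$; $GU_2(q)$ or $SO_3(q)$ in $U_3(q)$; an involution centralizer in ${}^2G_2(q)$ or $G_2(q)$; and a subfield subgroup over $\mathbb F_{q^{1/2}}$ in $L_2(q)$, $Sp_4(q)$ or $G_2(q)$. In all cases $\tau\nmid|M\cap S|$. Moreover $|M\cap S|_p<|S|_p^{1/2}$, except for the subfield subgroups, where equality holds. Their classes and indices are as stated.

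Finally let $M$ be a subfield subgroup, and let $H<M$ contain a Sylow $p$-subgroup of $M\cap S$. If $H\cap S$ lies in a parabolic subgroup of $M\cap S$, then $|X:H|_\varpi\geq q^{1/2}+1$. If not, it contains the socle of $M\cap S$, so $M$ is its only maximal overgroup and $\mu_X(H)=0$. Both are excluded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By Dickson's list, a supplement with one of these indices lies only in normalizers of Borel subgroups and in at most one normalizer of a maximal torus. For a Mersenne group the same holds whenever the index is prime to $\varpi$. Those with nonzero M\"obius function are therefore three classes of maximal subgroups and the intersections of two Borel normalizers. The latter form one class, have $\mu_X=2$, and have index $2$ in their normalizers.
\end{proof}

\end{document}
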